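# Constant-Competitive Merging in the Logarithmic Method

Claude

*Autonomous unpublished manuscript*

**Abstract.** A merge policy keeps a growing data set in immutable components. It pays for each component it builds, and every query pays for every live component. We ask whether an online policy can stay within a constant factor of the offline optimum on every sequence of batches and queries. Mathieu, Staelin, Young, and Yousefi posed this question, and conjectured that merging only at the top of the component stack cannot suffice. The best known ratio for the problem, now called Min-Sum Dynamization, was $O(\log^* m)$ for $m$ batches, with unrestricted merges and additive costs. We prove the following:

- With arbitrary merges, a deterministic policy is $48$-competitive.
- With merges only at the top of the stack, a deterministic policy is still $O(1)$-competitive. This refutes the conjecture.
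- Both bounds hold for the subadditive, time-decreasing build costs that model updates, deletions, and expiration. They also hold for size-dependent read charges, such as the logarithmic charge of an order query.

The proofs use an auxiliary merge forest that bounds the optimum of the given instance from below.

## 1 Introduction

The logarithmic method of Bentley and Saxe [BS80] turns a static structure into a dynamic one by keeping several components and occasionally merging them. Log-structured storage systems work the same way [OCGO96]. For unit insertions, the worst-case balance between writing and reading is well understood [BS80, Meh81]. Wang, Lu, and Chen [WLC26] recently determined it for each of several query families on a merge stack. They charge a query separately in each live component, and then evaluate both the written mass and the accumulated read charges on the forest of suffix merges.

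Real workloads are not uniform. Batch sizes differ by orders of magnitude, query rates change, and merges discard overwritten records. A schedule that is optimal in the worst case can then be far from optimal on the input at hand. This led Mathieu, Staelin, Young, and Yousefi [MSYY14] and Mathieu, Rajaraman, Young, and Yousefi [MRYY24] to compare an online policy with the best schedule chosen in hindsight.

**Question.** Is there an online merge policy whose total build and query cost is $O(\mathrm{OPT})$ on every input? Can it merge only the youngest components?

The first part is asked in [MSYY14] for *linear Bigtable merge compaction*. That paper conjectures that the answer to the second part is no: any $O(1)$-competitive algorithm should need merges in the interior of the stack. For the set-cover formulation, *Min-Sum Dynamization*, the Adaptive-Binary algorithm of [MRYY24] has ratio $\Theta(\log^* m)$, where $m$ is the number of nonempty batches. It merges the lightest components wherever they lie. We know of no later improvement.

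A small example shows why the stack is a difficulty. Suppose $N$ batches of weight $1$ are followed by $k$ batches of weight $N$. Merging the light components costs $N$ before the heavy batches arrive. Afterwards a stack merge that reaches them all costs $(k+1)N$, and leaving them in place costs $N$ per query. A precautionary merge, on the other hand, is wasted if no query comes. One wrong decision loses only a constant factor. But the pattern can recur with merged components in the role of batches, and the losses must not accumulate over the levels.

### 1.1 Our Results

Both parts of the question have a positive answer. Section 2 defines a model that contains the problems of [MSYY14] and [MRYY24] mentioned above.

**Theorem 1.1 (Main Theorem).** *Fix any admissible read charge. There are deterministic online policies such that, on every input whose build costs satisfy (R1)–(R3),*

$$
\mathrm{cost}\ \le\
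\begin{cases}
48\cdot\mathrm{OPT}, & \text{using arbitrary merges},\\
9216\cdot\mathrm{OPT}, & \text{using stack merges only}.
\end{cases}
$$

*In both lines $\mathrm{OPT}$ may use arbitrary, possibly overlapping, components.*

There is no additive term. Each policy builds at most one component per step and evaluates the build-cost function on at most two sets per step. We have not optimized the constants.

| setting | previous ratio | this paper |
|---|---|---|
| Min-Sum Dynamization, fixed additive weights | $O(\log^* m)$ [MRYY24] | $48$ |
| its decreasing-weights, LSM, and general variants | defined in [MRYY24], with no min-sum bound given | $48$ |
| linear Bigtable merge compaction | $O(1)$ on read-heavy inputs [MSYY14] | $O(1)$ on all inputs |
| size-dependent read charges | none known to us | $48$, and $O(1)$ on a stack |

A stack policy may merge at a step whose batch is empty. Section 6.3 shows that this permission is necessary: without it, the optimal deterministic ratio is $\Theta(\log m)$.

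### 1.2 Overview

Both policies keep two partitions of the items. The *components* are what is physically built. The *blocks* form a finer partition, used only for bookkeeping, which evolves by suffix merges. A block becomes *due* according to a dyadic clock that runs with the query volume.

Section 3 proves a floor on $\mathrm{OPT}$ from the merge forest of the blocks. The blocks that are due when they are merged have total weight $O(\mathrm{OPT})$. The reason is that the blocks formed during the life of one offline component, and meeting it, lie on a single path of the forest. A policy therefore needs two properties. Each block merge should have a constant fraction of its old weight in due blocks, and the components built should weigh only a constant times the blocks formed.

With arbitrary merges, each new block absorbs the lightest older components until its weight has doubled. Section 4 shows that this gives both properties.

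On a stack, a light component must be merged before heavier blocks bury it too deeply. Section 5 uses two kinds of precautionary merge. An *early* merge occurs while light blocks still make up a quarter of the suffix. A *late* merge occurs once their share is below $1/72$. One bit, passed from older components to younger ones, decides between the two. It ensures that a constant fraction of every early merge has never been merged early, and that a constant fraction of every late merge has never been merged late. The average merge depth of a block is then constant.

### 1.3 Related Works

| line of work | what it provides | what remained |
|---|---|---|
| worst-case dynamization | optimal tradeoffs for unit insertions | comparison with the optimum of a given input |
| competitive merge policies | ratio $O(\log^* m)$, and $O(1)$ on read-heavy inputs | a constant ratio on all inputs, on a stack, and under deletions |
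| online aggregation | budgeted service of the most urgent requests | served requests vanish, whereas merged components must be merged again |

**Worst-Case Dynamization.** Bentley and Saxe [BS80] and Mehlhorn [Meh81] proved the classical tradeoffs. From [WLC26] we take size-dependent read charges, and our accounting resembles that behind their Edit Floor and the first of their Four Identities. There, write cost is a sum of node sizes in the suffix-merge forest, and accumulated read cost is a sum of lifetimes times per-component charges. They bound these sums by an entropy argument, as a function of the number of insertions. We compare them, path by path, with an arbitrary offline solution. Their Frontier Width lemma is used in Section 6.3. All our other proofs are self-contained.

**Competitive Merge Policies.** The paper [MSYY14] represents stack schedules by binary search trees. It obtains a constant ratio when each batch weight is at most a constant times the accompanying query volume. The paper [MRYY24] introduces Min-Sum Dynamization and conditions (R1)–(R3). Its algorithms for those general costs concern a different objective, with a hard cap on the number of components. Our dyadic clock, and its use to bound query cost by build cost, come from their Adaptive-Binary algorithm.

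**Online Aggregation.** Spending a matching budget on the most urgent pending requests is a standard step in multi-level aggregation [BFNT17, AT19]. The absorption rule of Section 4 is of this kind. The interval coverings in Section 5 are the classical ones behind one-dimensional maximal inequalities.

## 2 Preliminaries

This section defines the model and proves two elementary facts, one about covers and one about the clock.

### 2.1 Inputs and Solutions

Step $t=1,\dots,n$ reveals a possibly empty *batch* $I_t$ of new items, a *query volume* $q_t\ge0$, and a nonnegative *build cost* $\mathrm{wt}_t$ on the subsets of $U_t=I_1\cup\dots\cup I_t$. Put $U_0=\emptyset$. A *suffix* at step $t$ is a set $U_t\setminus U_i$. As in [MRYY24], we assume for all $i\le t$ and $X,X'\subseteq U_t$:

- **(R1)** $\mathrm{wt}_t(X\cup X')\le \mathrm{wt}_t(X)+\mathrm{wt}_t(X')$.
- **(R2)** $\mathrm{wt}_t(X\setminus U_i)\le\mathrm{wt}_t(X)$ if $X\ne U_t$.
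- **(R3)** $\mathrm{wt}_t(X)\le\mathrm{wt}_i(X)$ if $X\subseteq U_i$.

Fixed additive item weights are the basic example. The exception in (R2) lets a full merge discard deletion markers.

A *solution* is a collection of *components*. A component is a set $X\subseteq U_a$ that is built at some step $a$ and is *live* during an interval of steps $[a,b]$. At every step $t$ the live components must cover $U_t$. A set may be built more than once.

A policy is *online* if its choice at step $t$ depends only on what steps $1,\dots,t$ have revealed. A *stack policy* replaces $I_t$ and some number of the youngest components by their union at each step. If $I_t$ is empty, it may instead do nothing.

### 2.2 Cost Measures

A *read charge* is a function $r:[0,\infty)\to(0,\infty)$. It is *admissible* if both $r(x)$ and

$$\tau(x)=x/r(x)$$

are nondecreasing. Examples are $1$, $\log_2(2+x)$, and $\sqrt{1+x}$. An admissible charge is subadditive, because $r(x)/x$ is nonincreasing.

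A component $X$ live during $[a,b]$ has *size* $c(X)=\mathrm{wt}_a(X)$. Its *write cost* is $c(X)$ and its *read cost* is $r(c(X))(q_a+\dots+q_b)$. Thus $\tau(x)$ is the query volume at which reading a component of size $x$ has cost as much as writing it. The cost of a solution is the sum of all write and read costs.

Fix an optimal solution, with write cost $E^*$ and read cost $R^*$, so that $\mathrm{OPT}=E^*+R^*$. From now on $X$ denotes a component of this solution. For a suffix $Y$ at step $t$, put

$$f_t(Y)=\min\{\mathrm{wt}_t(Y),\ \mathrm{wt}_t(U_t)\}.$$

**Lemma 2.1 (Suffix Cover).** *Every nonempty suffix $Y$ at step $t$ satisfies $f_t(Y)\le\sum_X c(X)$, where the sum is over the $X$ that are live at $t$ and meet $Y$.*

*Proof.* If one such $X$ equals $U_t$, then $f_t(Y)\le\mathrm{wt}_t(X)\le c(X)$ by (R3). Otherwise write $Y=U_t\setminus U_i$. The sets $X\setminus U_i$ have union $Y$, and each has cost at most $c(X)$ by (R2) and (R3). Apply (R1). ∎

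Let $u_t=f_t(I_t)$ if $I_t\neq\emptyset$, and $u_t=0$ otherwise. A component that is live at $t$ and meets $I_t$ was built at $t$. Hence

$$\sum_t u_t\le E^*. \tag{2.1}$$

### 2.3 The Query Clock

Let $T_t=q_1+\dots+q_t$, with $T_0=0$. If $q_t>0$, let $j\in\mathbb Z$ be largest such that $(T_{t-1},T_t]$ contains a multiple of $2^j$. Call that multiple $z_t$ and put $\theta_t=2^{j+1}$. If $q_t=0$, put $z_t=T_t$ and $\theta_t=0$. A number $x\ge0$ is *due at step $t$* if $\tau(x)\le\theta_t$. Every number smaller than a due number is due.

**Lemma 2.2 (Clock Spacing).**

1. *If $x$ is due at steps $s<t$, then $\tau(x)\le2(z_t-z_s)$.*
2. *If $x$ is due at no step of a nonempty interval $[a,b]$, then $q_a+\dots+q_b\le\tau(x)$.*

*Proof.* For (1), the case $\tau(x)=0$ is trivial. Otherwise $z_s<z_t$ are both multiples of $\min\{\theta_s,\theta_t\}/2$, which is at least $\tau(x)/2$.

For (2), we have $\tau(x)>0$. Choose a power of two $p$ with $\tau(x)/2\le p<\tau(x)$. If $(T_{a-1},T_b]$ contained a multiple of $p$, some $t\in[a,b]$ would have $\theta_t\ge2p\ge\tau(x)$. So this interval has length less than $p$. ∎

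## 3 Merge Forests

This section reduces competitiveness to two properties that do not mention the offline solution. We define a class of policies, prove a floor on $\mathrm{OPT}$ from their forests, and then bound their cost.

### 3.1 Block Policies

A *block policy* partitions the items into *blocks*, each a union of consecutive batches. Its components also partition the items, and each is a union of blocks. A block $B$ has a fixed *label* $\ell(B)\ge0$. The label of a set of blocks, and in particular of a component, is the sum of their labels. A block or component is *due* when its label is. Step $t$ has three stages.

1. **Select** a set of components that includes every due component, and whose union with $I_t$ is a suffix $Y_t$. If $Y_t$ is empty, the step ends.
2. **Fuse.** Let $D_t=U_t$ if $\mathrm{wt}_t(U_t)<\mathrm{wt}_t(Y_t)$, and $D_t=Y_t$ otherwise. Discard the components and blocks inside $D_t$. Make $D_t$ a new block, with label $\mathrm{wt}_t(D_t)$.
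3. **Build** one component $K_t$ by merging $D_t$ with zero or more of the remaining components.

Note that $\ell(D_t)=f_t(Y_t)=f_t(D_t)$. Sums involving $D_t$ or $K_t$ range over the steps at which these exist.

**Definition 3.1 (Balance).** For $\gamma,\kappa\ge1$, a block policy is *$(\gamma,\kappa)$-balanced* if:

- **(B1)** at every step, due blocks carry at least a $1/\gamma$ fraction of the total label of the selected components;
- **(B2)** $\sum_t\ell(K_t)\le\kappa\sum_t\ell(D_t)$.

The blocks form a merge forest with one node for each $D_t$. The children of $D_t$ are the blocks discarded at step $t$. By (R1), (R3), and the definition of $f_t$,

$$\ell(D_t)\ \le\ u_t+\sum_{K\text{ selected at }t}\ell(K)\ \le\ u_t+\sum_{B\text{ child of }D_t}\ell(B). \tag{3.1}$$

### 3.2 A Floor for Each Instance

Call a block *ripe* if it is discarded at a step at which it is due.

**Lemma 3.2 (Ripe-Mass Floor).** *For every block policy, $\sum_{B\text{ ripe}}\ell(B)\le3E^*+2R^*$.*

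*Proof.* For a ripe block $B$, let $B^+$ be its nearest ripe proper ancestor. Put $\beta(B)=\min\{\ell(B),\ell(B^+)\}$, or $\beta(B)=\ell(B)$ if there is no such ancestor. We bound $\sum(\ell-\beta)$ and $\sum\beta$ separately.

*Decreases in label.* Define the slack of $D_t$ as the right side of (3.1) minus $\ell(D_t)$. Slacks are nonnegative. Their sum telescopes to $\sum_tu_t$ minus the labels of the roots, which is at most $E^*$ by (2.1).

Fix a ripe block $A$, and consider the nodes whose nearest ripe ancestor is $A$, counting a node as its own ancestor. By telescoping, their total slack is at least $\sum_{B:B^+=A}\ell(B)-\ell(A)$. Moreover,

$$\sum_{B:B^+=A}\bigl(\ell(B)-\beta(B)\bigr)\ \le\ \max\Bigl\{0,\ \sum_{B:B^+=A}\ell(B)-\ell(A)\Bigr\}.$$

These node sets are disjoint for different $A$. Therefore $\sum_{B\text{ ripe}}(\ell(B)-\beta(B))\le E^*$.

*Charging to the optimum.* Let each ripe $B$ charge $\min\{\beta(B),c(X)\}$ to every $X$ that meets $B$ and is live at the step when $B$ is formed. By Lemma 2.1, the sizes of these $X$ sum to at least $\ell(B)$. So the charges of $B$ sum to at least $\beta(B)$.

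Fix $X$, live during $[a,b]$. A block formed during $[a,b]$ is a suffix at that step. If it meets $X$, it therefore contains the last batch that meets $X$. So all such blocks lie on one path of the forest. They are consecutive on it, since a block between two of them is also formed during $[a,b]$ and meets $X$.

Let $B_1,\dots,B_k$ be the ripe blocks among them, in order, and let $t_i$ be the step at which $B_i$ is discarded. Then $B_i^+=B_{i+1}$ for $i<k$, and $a<t_1<\dots<t_{k-1}\le b$. For $i\le k-2$, the charge $y_i$ of $B_i$ to $X$ is at most both $\ell(B_i)$ and $\ell(B_{i+1})$. It is thus due at both $t_i$ and $t_{i+1}$. By Lemma 2.2(1),

$$y_i=r(y_i)\,\tau(y_i)\le 2\,r(c(X))\,(z_{t_{i+1}}-z_{t_i}).$$

These charges sum to at most $2r(c(X))(T_b-T_a)$, which is at most twice the read cost of $X$. The last two blocks charge at most $2c(X)$. Summing over $X$ gives $\sum\beta\le2E^*+2R^*$. ∎

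### 3.3 The Competitive Bound

**Theorem 3.3 (Balance Suffices).** *A $(\gamma,\kappa)$-balanced block policy has cost at most $8\gamma\kappa\cdot\mathrm{OPT}$.*

*Proof.* The due blocks of selected components are ripe. By (3.1), (2.1), (B1), and Lemma 3.2,

$$\sum_t\ell(D_t)\le E^*+\gamma(3E^*+2R^*)\le\gamma(4E^*+2R^*).$$

Consider the component $K=K_a$, live during $[a,b]$. Its size is at most $\ell(K)$ by (R1) and (R3). It is not due at any step in $(a,b]$, since it would have been selected. So the steps of its life at which it is not due form an interval. By Lemma 2.2(2), its read cost on that interval is at most $r(\ell(K))\tau(\ell(K))=\ell(K)$.

It remains to pay for step $a$ when $\ell(K)$ is due at $a$. No component remaining after selection is due, so in this case $K$ contains none of them and $K=D_a$. By Lemma 2.1 and the monotonicity and subadditivity of $r$, the cost $q_ar(\ell(D_a))$ is at most the read cost of the optimum at step $a$. These terms total at most $R^*$.

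By (B2), the cost of the policy is at most

$$2\sum_t\ell(K_t)+R^*\le2\gamma\kappa(4E^*+2R^*)+R^*\le8\gamma\kappa\cdot\mathrm{OPT}.\qquad∎$$

## 4 Arbitrary Merges

This section proves the first line of Theorem 1.1. Components are ordered by the step at which they were built. Each component $K$ stores a fixed number $\mu(K)$, its *timer*.

- **Select.** Starting from the youngest component, take components as long as their timers are due.
- **Build.** Start with $K=D_t$. While $\ell(K)<2\ell(D_t)$ and some remaining component has label at most $\ell(D_t)$, absorb into $K$ a remaining component of least label. Then build $K_t=K$. Set $\mu(K_t)$ to the least label of a live component, including $K_t$.

**Lemma 4.1 (Valid Selection).** *These rules define a block policy.*

*Proof.* A live component $K$ and all younger ones have timers at most $\ell(K)$. Hence every due component is selected. To show that $Y_t$ is a suffix, we maintain the following invariant.

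> If $K$ was built at step $s$, and a younger live component $K'$ meets $U_s$ while $K$ is live, then $\mu(K)\le\mu(K')$.

Assume it holds before step $t$. If every component is selected, then $Y_t=U_t$. Otherwise let $K$ be the youngest unselected component, built at step $s$. Selected components have smaller timers than $K$, so they avoid $U_s$. Unselected components lie inside $U_s$. Thus $Y_t=U_t\setminus U_s$. In particular, a new block never contains an item that had arrived by the time a surviving component was built.

We now check the invariant for $K'=K_t$. Let $K$ be any other component live after step $t$, built at step $s$, and let $x\in K_t\cap U_s$. By the last observation, no block formed after step $s$ contains $x$. The component of $x$ has therefore changed since step $s$ only by absorption, and its label has not decreased. That label was at least $\mu(K)$ after step $s$. So $K_t$ absorbed a component of label at least $\mu(K)$. Absorption takes least labels first, so every absorbed component has label at most $\mu(K_t)$. Hence $\mu(K)\le\mu(K_t)$. ∎

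**Theorem 4.2 (Arbitrary-Merge Bound).** *The policy is $(2,3)$-balanced, and therefore $48$-competitive.*

*Proof.* The loop gives $\ell(K_t)\le3\ell(D_t)$, which implies (B2).

For (B1), it suffices to show that blocks of label at most $\mu(K_t)$ carry at least half of $\ell(K_t)$, because these blocks are due when $K_t$ is selected. All absorbed blocks qualify. If $\ell(D_t)\le\mu(K_t)$, then $D_t$ qualifies too. Otherwise some remaining component has label $\mu(K_t)<\ell(D_t)$. The loop then ended with $\ell(K_t)\ge2\ell(D_t)$, so the absorbed blocks carry at least half. Apply Theorem 3.3. ∎

## 5 Stack Merges

This section proves the second line of Theorem 1.1. We first consider a sequence of labelled blocks that is only ever extended, and group it into components by suffix merges. Two overlap lemmas show that the grouping has constant average depth. We then turn it into a block policy.

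### 5.1 The Push Procedure

The components are now intervals of blocks. An *anchor* is a component whose label is strictly smaller than the label of every older component. The oldest component is always an anchor. The *range* of an anchor $A$ consists of the blocks of $A$ and all later blocks. Define

$$S(A)=\text{the label of the range of }A,\qquad L(A)=\sum_{\substack{B\text{ in the range of }A\\ \ell(B)\le\ell(A)}}\ell(B).$$

Both quantities are nondecreasing while $A$ is live, and $L(A)\ge\ell(A)$. Each anchor is flagged *tight* or *loose*. It starts tight, and once loose it stays loose.

**Push$(B)$.**

1. Append the block $B$ to the range of every anchor, updating $S$ and $L$.
2. Scan the anchors from oldest to youngest, with a bit called the *alarm* initially off. At anchor $A$:
   - **(a)** If $A$ is tight and $S(A)\le2L(A)$, turn the alarm off.
   - **(b)** If $A$ is tight, $S(A)>2L(A)$, and the alarm is on, stop the scan.
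   - **(c)** In every other case, make $A$ loose. If $S(A)>72L(A)$, stop the scan. Otherwise turn the alarm on if $S(A)>16L(A)$, and leave it unchanged if not.
3. The *core* $C$ is the range of the anchor at which the scan stopped, or $\{B\}$ if it did not stop. Among $C$ and the ranges of anchors with $S\le2\ell(C)$, take the longest and make it one new component. If that component is an anchor, it is tight.

A core is *plain* if $\ell(C)\le2\ell(B)$. Any other core is *early* or *late*, according to whether the scan stopped in (b) or in (c).

**Lemma 5.1 (Push Invariants).**

1. *Anchor labels strictly decrease from old to young. While a component is live, the components older than it do not change, and neither does its status as an anchor.*
2. *An anchor that survives a push with core $C$ is scanned without a stop, and has $S>2\ell(C)$.*
3. *After every push, each anchor has $S\le72L$, and each tight anchor has $S\le2L$.*
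4. *A core is an interval ending at the block whose push formed it. After that push it always lies within one component. Any two cores are nested or disjoint.*
5. *An early core $C$ formed at anchor $A$ has $\ell(C)<4L(A)$.*

*Proof.* Each push merges a suffix of components that contains the core, which gives (1) and (4). Step 3 destroys the anchor of the stop, all younger anchors, and all anchors with $S\le2\ell(C)$. This gives (2). Item (3) follows from (2) and the scan rules, since a new anchor has $S=L$. For (5), the anchor $A$ was tight before the push, so $\ell(C)-\ell(B)\le2L(A)$. The core is not plain, so $\ell(B)<\ell(C)/2$. ∎

### 5.2 Early Cores

An early stop requires an alarm. The anchor that raised the alarm has few light blocks in its range, so early cores occupy little of that range.

**Lemma 5.2 (Early Overlap).** *In an early core $C$, the blocks that belong to previous early cores have total label at most $\frac34\ell(C)$.*

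*Proof.* Let $C$ be formed at anchor $A$. By rule (b), $\ell(A)\le L(A)<\ell(C)/2$. By Lemma 5.1(4), a previous core that meets $C$ lies in $A$ or in $C\setminus A$. Let $\mathcal G$ be the family of previous early cores inside $C\setminus A$. We show that their union has label at most $\ell(C)/4$.

Fix $G\in\mathcal G$ and consider the push that formed it. At that push $A$ was live and remained tight, so it turned the alarm off. The scan later stopped with the alarm on. Hence some anchor $Q$, younger than $A$ and older than the anchor of $G$, had $S(Q)>16L(Q)$. Let $Z(G)$ be the range of $Q$ at that push. It is an interval in $C\setminus A$ that contains $G$ and ends at the same block.

By Lemma 5.1(4), each core formed no later than $G$ lies before $Z(G)$, inside $Q$, or inside $Z(G)\setminus Q$. An early core of the last kind was formed while $Q$ was live, at a younger anchor, whose label is less than $\ell(Q)$. By Lemma 5.1(5), more than a quarter of its label counts towards $L(Q)$. All blocks of $Q$ count towards $L(Q)$ as well. Since cores are nested or disjoint, the union of the early cores inside $Z(G)$ formed no later than $G$ has label at most

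$$4L(Q)<\tfrac14\,\ell(Z(G)). \tag{5.1}$$

Here $L(Q)$ is evaluated at the push that formed $G$.

Let $G_1$ be the last-formed core in $\mathcal G$. Let $G_{i+1}$ be the last-formed core in $\mathcal G$ that lies before $Z(G_i)$, for as long as one exists. The intervals $Z(G_i)$ are disjoint. Every member of $\mathcal G$ lies in some $Z(G_i)$ and was formed no later than $G_i$. Summing (5.1) over $i$ gives the claimed bound. ∎

### 5.3 Late Cores

Once an anchor raises the alarm at every push, the next tight anchor cannot become loose. This confines the late cores in its range.

**Lemma 5.3 (Late Overlap).** *In a late core $C$, the blocks that belong to previous late cores have total label at most $\frac12\ell(C)$.*

*Proof.* Let $C$ be formed at anchor $A$, and let $\Lambda$ be the value of $L(A)$ at that push. Then $\ell(C)>72\Lambda$, and $L(A)\le\Lambda$ throughout the life of $A$. Let $H$ be the longest prefix of $C$ with label at most $32\Lambda$. It contains $A$.

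Call an interval in $C$ *dense* if blocks of label at most $\ell(A)$ carry at least half of its label. The union of the dense intervals has label at most $4\Lambda$. Indeed, a minimal subfamily with the same union covers each block at most twice, and the blocks of $C$ with label at most $\ell(A)$ have total label $\Lambda$.

It suffices to show that every previous late core $G$ meeting $C$ lies in $H$ or in a dense interval, because $36\Lambda<\ell(C)/2$. This is clear if $G\subseteq A$. Otherwise $G$ was formed while $A$ was live, at a younger anchor $J$. Consider the anchors from $A$ through $J$ just after the scan that formed $G$.

*Case 1: one of them is tight.* It is not $J$, which stopped the scan in (c). So it passed the test in (a), and its label is at most $\ell(A)$. Its range at that push is therefore a dense interval containing $G$.

*Case 2: all of them are loose.* Let $x$ be the total label of the blocks from the start of $A$ up to, but not including, $J$. We claim that $x\le16\Lambda$.

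Suppose $x>16\Lambda$. Just after $J$ was created, it was tight. Let $F$ be the oldest anchor younger than $A$ that was tight at that moment, so $F$ is $J$ or is older than $J$. Consider any subsequent push, up to and including the one that formed $G$. Its scan does not stop before $J$. At $A$ we have $S(A)\ge x>16L(A)$, so rule (c) applies and turns the alarm on. The anchors strictly between $A$ and $F$ are loose and leave it on. The scan thus reaches $F$ with the alarm on, and in that situation a tight anchor is never made loose. By induction $F$ is still tight after the scan that formed $G$. This contradicts the assumption of Case 2 and proves the claim.

The anchor $A$ survived the push that formed $G$. At that push, Lemma 5.1(2) gives $x+\ell(G)=S(A)>2\ell(G)$. Hence $S(A)<2x\le32\Lambda$, and $G\subseteq H$. ∎

### 5.4 The Stack Bound

Write $e(B)$ for the label of the component created by Push$(B)$.

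**Lemma 5.4 (Constant Depth).** *After any sequence of pushes, every live component $K$ satisfies $\sum_{B\subseteq K}e(B)\le16\,\ell(K)$.*

*Proof.* The cores formed by the pushes of the blocks of $K$ lie inside $K$. The plain ones have total label at most $2\ell(K)$. By Lemma 5.2, at least a quarter of each early core consists of blocks that are in an early core for the first time. So the early cores have total label at most $4\ell(K)$. In the same way, Lemma 5.3 bounds the late cores by $2\ell(K)$. Finally, $e(B)$ is at most twice the label of the core of its push. ∎

We now define the block policy. Between steps, its components and flags are exactly those obtained by pushing its current blocks in order, starting from an empty stack.

- **Select.** Take the oldest due component and all younger components. If no component is due, take none.
- **Build.** Reset the flags to their values just after the push of the last surviving old block, if there is one. Run Push$(D_t)$, and let $K_t$ be the component it creates.

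**Theorem 5.5 (Stack Bound).** *These rules define a stack policy that is a $(72,16)$-balanced block policy. It is therefore $9216$-competitive.*

*Proof.* The selected components contain all due components, and together with $I_t$ they form a suffix.

Fusing discards a suffix of whole components. The pushes of the discarded blocks never merged a surviving block, since otherwise a surviving and a discarded block would share a component. So the surviving components are exactly those present just after the last surviving block was pushed. Resetting the flags restores that entire state without building anything, and Push$(D_t)$ re-establishes the invariant. The only component built in the step is $K_t$, the union of $I_t$ with some of the youngest components. Thus the policy is a stack policy.

For (B1), let $A$ be the oldest due component. All older components are not due, so they have larger labels, and $A$ is an anchor. The selected components have total label $S(A)$. The blocks counted by $L(A)$ are due, and $S(A)\le72L(A)$ by Lemma 5.1(3).

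For (B2), the blocks preceding $D_t$ do not change while $D_t$ exists. Hence $\ell(K_t)$ equals $e(D_t)$ in the push sequence of the current blocks, for as long as $D_t$ is one of them. Apply Lemma 5.4 to each component discarded in a Fuse stage, just before it is discarded, and to each component live at the end. Every block is counted exactly once, so $\sum_t\ell(K_t)\le16\sum_t\ell(D_t)$.

Theorem 3.3 gives the ratio $8\cdot72\cdot16=9216$. ∎

Theorems 4.2 and 5.5 together prove Theorem 1.1.

## 6 Model Variants

This section specializes Theorem 1.1 to the problems in the literature, and then identifies a restriction under which no constant ratio is possible.

### 6.1 Min-Sum Dynamization and Bigtable Compaction

Min-Sum Dynamization is the case $q_t=1$ and $r\equiv1$. In [MRYY24], a set that belongs to two consecutive covers is not charged again. This convention leaves the optimum unchanged and can only lower the cost of our policies. Their general variant is defined by (R1)–(R3), and it contains their decreasing-weights and LSM variants.

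**Corollary 6.1 (Min-Sum Dynamization).** *Min-Sum Dynamization and its decreasing-weights, LSM, and general variants have a deterministic $48$-competitive algorithm.*

In linear Bigtable merge compaction [MSYY14], each step reveals a file length and a read rate. The algorithm pushes the file and merges it with some files at the top of the stack. It pays the merged length plus the read rate times the resulting stack height. This is the cost of a stack policy when $r\equiv1$, weights are additive, $I_t$ is one item whose weight is the file length, and $q_t$ is the read rate. The optimum over stack schedules is at least our $\mathrm{OPT}$.

**Corollary 6.2 (No Interior Merges).** *Linear Bigtable merge compaction has a deterministic $O(1)$-competitive algorithm that never merges in the interior of the stack.*

### 6.2 Order Queries

In the model of [WLC26], a membership query pays a constant in each component, while an order query pays the logarithm of the component's size. These correspond to the admissible charges $r(x)=1$ and $r(x)=\log_2(2+x)$. The two query families have different worst-case write-read products. Under either charge, however, Theorem 5.5 gives an online stack policy whose total cost is within an absolute constant of the best schedule for the workload. The policy depends on the charge only through $\tau$.

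### 6.3 No Merges on Empty Steps

In [MRYY24], a stack policy is called *newest-first* if it also builds nothing when $I_t=\emptyset$. The policy of Section 5 is newest-first on every input without empty batches. When empty batches are allowed, a newest-first policy cannot react to an unannounced run of queries.

We use the Frontier Width lemma of [WLC26], in the following form. Consider any history of $m$ unit insertions, each merged with a suffix of the stack. If at most $W$ components are ever live at once, and an item is written $D$ times on average, counting its first write, then $DW=\Omega(\log^2m)$.

**Proposition 6.3 (Merging Only on Insertions).** *For Min-Sum Dynamization with fixed additive weights and $m$ nonempty batches, the optimal ratio of a deterministic newest-first policy is $\Theta(\log m)$.*

*Proof.* For the upper bound, run the binary counter of [BS80] on the nonempty batches. It writes each item at most $1+\log_2m$ times and keeps at most $1+\log_2m$ components. Every solution writes each item at least once, and keeps at least one component from the first insertion on.

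For the lower bound, insert $m$ items of weight $m$ at consecutive steps. Let $D$ and $W$ describe the resulting history of the policy. It pays at least $Dm^2$, while never merging costs at most $2m^2$. So its ratio is at least $D/2$.

Now modify the input by adding $N$ empty steps just after a step with $W$ live components. The policy pays at least $WN$. Keeping a single component costs $N+O(m^3)$. Letting $N\to\infty$ shows that the ratio is at least $W$. Since $DW=\Omega(\log^2m)$, we have $\max\{D/2,W\}=\Omega(\log m)$. ∎

The best constants in Theorem 1.1 remain open, as does the question of whether they differ between the two merge disciplines.
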